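\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[The spaces with a bounded complete dcpo model]
{A characterization of the spaces\\ that have a bounded complete dcpo model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
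We characterize the $T_1$ spaces that are maximal point spaces of bounded
complete dcpos. We deduce that all submetrizable spaces and all countable
Hausdorff spaces have such a model, that some regular Lindel\"of space has
none, and that an explicitly defined regular Lindel\"of space has one if and
only if $2^{\aleph_0}=2^{\aleph_1}$.
\end{abstract}

\maketitle

\section{Introduction}

A dcpo $P$ is a \emph{model} of a space $X$ when the set $\Max(P)$ of its
maximal elements, as a subspace of the Scott space $\Sigma P$, is a copy of
$X$. Zhao and Xi showed that the spaces with a dcpo model are exactly the
$T_1$ spaces \cite{ZXdcpo}, and then took up the problem of deciding which of
them have a bounded complete one \cite{ZXbc}.

The partial answers are as follows. Hausdorff $k$-spaces have a bounded
complete dcpo model, and the cofinite topology on a countably infinite set
has none \cite{ZXbc}. Coherence and well-filteredness are necessary. Shen, Xi
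and Zhao showed that they are not sufficient, and also found a model for a
Hausdorff space that is not a $k$-space \cite{SXZ}. The same authors have
since constructed a model of the cocountable real line \cite{ZSX}. As far as
we know, no necessary and sufficient condition has been given, and no
published counterexample is Hausdorff. This paper provides both.

Let $\tau$ be a compact $T_1$ topology on the underlying set of $X$. For
$U\subseteq X$, let $\cC_\tau(U)$ be the dcpo of nonempty $\tau$-closed sets
contained in $U$, ordered by reverse inclusion.

\begin{theorem}[Main theorem]\label{thm:main}
A $T_1$ space $X$ has a bounded complete dcpo model if and only if the set
$X$ carries a compact $T_1$ topology $\tau$ such that, for every open
subspace $U$ of $X$, the map
\[
\eta_U:U\longrightarrow\Sigma\,\cC_\tau(U),\qquad x\longmapsto\{x\},
\]
is continuous.
\end{theorem}

The criterion can be used in both directions. It yields all the positive
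results quoted above for bounded complete models, as well as large new
classes. Recall that a space is \emph{submetrizable} if it has a coarser
metrizable topology.

\begin{theorem}\label{thm:positive}
All submetrizable spaces and all countable Hausdorff spaces have bounded
complete dcpo models.
\end{theorem}

For the negative direction, let $D$ be an uncountable set. Let $K_D$ be the
set of ultrafilters on $D$ that have no countable member, and give
$L_D=D\cup K_D$ the topology inherited from the \v Cech--Stone
compactification $\beta D$ of the discrete space $D$.

\begin{theorem}\label{thm:lindelof}
The space $L_D$ is regular and Lindel\"of, and it has an algebraic dcpo
model. It has a bounded complete dcpo model if and only if $K_D$ has a dense
subset of cardinality at most $2^{\aleph_0}$. In particular:
\begin{enumerate}[label=(\roman*)]
\item if $|D|>2^{\aleph_0}$, then $L_D$ has no bounded complete dcpo model;
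\item $L_\R$ has a bounded complete dcpo model if and only if
$2^{\aleph_0}=2^{\aleph_1}$.
\end{enumerate}
\end{theorem}

So ZFC does not decide whether the concrete space $L_\R$ has such a model.
Moreover, since $\beta D$ has one, no property inherited by subspaces can
characterize the class. We shall see that independence appears already at
cardinality $\aleph_1$, and we shall also characterize the spaces that have
a dcpo model satisfying the Lawson condition.

The dcpo in our sufficiency proof is the pair-label construction of
\cite{SXZ,ZSX}, with arbitrary open sets as labels. The main theorem shows
that this construction succeeds whenever any construction does. For
\emph{continuous} bounded complete models, characterizations by an auxiliary
compact topology are due to Ciesielski, Flagg and Kopperman \cite{CFK} and to
Kopperman, K\"unzi and Waszkiewicz \cite{KKW}. Those results rest on the
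way-below relation, which is of no use for general dcpos.

\section{Preliminaries}\label{sec:prelim}

We write $\cont=2^{\aleph_0}$, and finite sets count as countable. Modelled
spaces are nonempty, regular spaces are $T_1$, and compact spaces need not be
Hausdorff. A nonempty family of sets is \emph{filtered} if the intersection
of any two members contains a member. General references are
\cite{Engelking} for topology, \cite{Gierz,GL} for domain theory and
\cite{Kunen} for set theory.

We call a dcpo \emph{bounded complete} when each nonempty subset that is
bounded above has a least upper bound. The bounded complete dcpos built below
have a least element, so it makes no difference whether the empty subset is
included. The Scott-closed sets of a dcpo are the lower sets closed under
directed suprema.

Let $O$ be Scott-open in a dcpo $P$. If a directed set has its supremum in
$O$, then its intersection with $O$ is directed and has the same supremum.
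This gives the following fact.

\begin{lemma}\label{lem:cont}
If a map from $O$ to a dcpo $Q$ preserves directed suprema, then it is
continuous from the subspace $O$ of $\Sigma P$ to $\Sigma Q$.
\end{lemma}

For $a\in P$ put $C_a=\{x\in\Max(P):a\leq x\}$. By Zorn's lemma
$C_a\neq\varnothing$. For $x\in\Max(P)$ and directed $E\subseteq P$,
\begin{equation}\label{eq:Ca}
C_x=\{x\},\qquad C_{\bigvee E}=\bigcap_{a\in E}C_a.
\tag{2.1}
\end{equation}
The dcpo $P$ satisfies the \emph{Lawson condition} if every $C_a$ is closed
in $\Max(P)$.

We shall often have two topologies on the same set $X$. The words ``open''
and ``closed'', and the closure $\overline B$, refer to the given topology.
Notions that refer to the auxiliary topology $\tau$ are always marked, as in
``$\tau$-closed'' and $\cl_\tau B$. When $\tau$ is compact, the directed
subsets of $\cC_\tau(U)$ are the filtered families, and their suprema are
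their intersections.

\begin{definition}
A topology $\tau$ on the underlying set of a $T_1$ space $X$ is
\emph{admissible} if it is compact and $T_1$, and $\eta_U$ is continuous for
every open $U\subseteq X$.
\end{definition}

Continuity of $\eta_U$ can be stated without the Scott topology. It means
that $\{x\in U:\{x\}\in\mathcal A\}$ is closed in $U$ whenever
$\mathcal A\subseteq\cC_\tau(U)$ is closed under filtered intersections and
under taking supersets within $\cC_\tau(U)$.

We need one result on almost disjoint families. Its use in this subject was
introduced in \cite{ZSX}, and Lemma~\ref{lem:split} is a form of
\cite[Lemma~3.1]{ZSX}.

\begin{theorem}[Komj\'ath \cite{Komjath}]\label{thm:komjath}
Some family of countably infinite subsets of $\R$ with pairwise finite
intersections has a member inside each uncountable subset of $\R$.
\end{theorem}

\begin{lemma}\label{lem:split}
Let $|D|\leq\cont$. There are families $\cS_\xi$ $(\xi<\cont)$ of countably
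infinite subsets of $D$ such that $S\cap S'$ is finite whenever
$S\in\cS_\xi$, $S'\in\cS_\zeta$ and $\xi\neq\zeta$, and such that each
uncountable subset of $D$ contains a member of every $\cS_\xi$.
\end{lemma}

\begin{proof}
Regard $D$ as a subset of $\R$. Inside each member $A\subseteq D$ of
Komj\'ath's family choose infinite sets $A^\xi$ $(\xi<\cont)$ with pairwise
finite intersections. Let $\cS_\xi$ consist of all the sets $A^\xi$.
\end{proof}

\section{The pair-label dcpo of a compact topology}\label{sec:suff}

Let $X$ be a $T_1$ space and $\tau$ a compact $T_1$ topology on the set $X$.
For $C\subseteq X$, let $\cN(C)$ be the family of open subsets of $X$ that
contain $C$. Define
\[
P(X,\tau)=\{(C,\Lambda):C\in\cC_\tau(X),\ \Lambda\subseteq\cN(C)\},
\]
and let $(C,\Lambda)\leq(C',\Lambda')$ mean that $C'\subseteq C$ and
$\Lambda\subseteq\Lambda'$. For $p\in X$ put $m_p=(\{p\},\cN(\{p\}))$.

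\begin{lemma}\label{lem:P}
The poset $P(X,\tau)$ is a bounded complete dcpo. Directed families and
nonempty bounded families have the suprema
\begin{equation}\label{eq:sup}
\bigvee_i(C_i,\Lambda_i)=\Bigl(\bigcap_iC_i,\ \bigcup_i\Lambda_i\Bigr).
\tag{3.1}
\end{equation}
The maximal elements are the $m_p$, and $(C,\Lambda)\leq m_p$ if and only if
$p\in C$.
\end{lemma}

\begin{proof}
In both cases the sets $C_i$ have the finite intersection property, so their
intersection is $\tau$-closed and nonempty. It is contained in every member
of every $\Lambda_i$. Hence the right side of \eqref{eq:sup} belongs to
$P(X,\tau)$, and it is the least upper bound by the definition of the order.

If $p\in C$, then $\Lambda\subseteq\cN(C)\subseteq\cN(\{p\})$, so
$(C,\Lambda)\leq m_p$. The converse is immediate. Thus every element lies
below some $m_p$, and distinct $m_p$ are incomparable. They are therefore
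exactly the maximal elements.
\end{proof}

\begin{theorem}\label{thm:suff}
If $\tau$ is admissible, then $p\mapsto m_p$ is a homeomorphism from $X$ onto
$\Max(P(X,\tau))$.
\end{theorem}

\begin{proof}
Let $U$ be open in $X$. By \eqref{eq:sup}, the upper set
$\{(C,\Lambda):U\in\Lambda\}$ is Scott-open. It contains $m_p$ exactly when
$p\in U$.

Conversely, let $O$ be Scott-open, put $V=\{x:m_x\in O\}$, and fix $p\in V$.
The pairs $(\{p\},\Lambda)$ with $\Lambda\subseteq\cN(\{p\})$ finite and
nonempty form a directed set with supremum $m_p$. Choose one that belongs to
$O$, and let $U=\bigcap\Lambda$. This is an open neighbourhood of $p$. The
map
\[
j:\cC_\tau(U)\longrightarrow P(X,\tau),\qquad j(C)=(C,\Lambda),
\]
is well defined and preserves directed suprema. As $\eta_U$ is continuous,
the set
\[
W=(j\circ\eta_U)^{-1}(O)=\{x\in U:(\{x\},\Lambda)\in O\}
\]
is an open neighbourhood of $p$. Since $(\{x\},\Lambda)\leq m_x$, we have
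$W\subseteq V$. Hence $V$ is open.
\end{proof}

\section{The compact topology of a model}\label{sec:nec}

\begin{theorem}\label{thm:nec}
Let $P$ be a bounded complete dcpo and $X=\Max(P)$. The topology $\tau$ on
$X$ with closed subbase $\{C_a:a\in P\}$ is admissible.
\end{theorem}

\begin{proof}
By \eqref{eq:Ca}, $\tau$ is $T_1$. Suppose that $\varnothing\neq A\subseteq P$
and that $\{C_a:a\in A\}$ has the finite intersection property. Each nonempty
finite subset of $A$ is then bounded, so it has a supremum. These suprema
form a directed set. If $s$ is its supremum, then
$\varnothing\neq C_s\subseteq\bigcap_{a\in A}C_a$. By Alexander's subbase
theorem, $\tau$ is compact.

Let $U$ be open in $X$, say $U=O\cap X$ with $O$ Scott-open. For $a\in O$ we
have $C_a\subseteq U$, because $O$ is an upper set. So $a\mapsto C_a$ maps
$O$ into $\cC_\tau(U)$. By \eqref{eq:Ca} this map preserves directed suprema
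and restricts to $\eta_U$ on $U$. Lemma~\ref{lem:cont} shows that $\eta_U$ is
continuous.
\end{proof}

Theorems~\ref{thm:suff} and~\ref{thm:nec} together prove
Theorem~\ref{thm:main}. All our negative results come from the following
consequence of admissibility.

\begin{lemma}[Escape lemma]\label{lem:escape}
Let $\tau$ be admissible for $X$, let $U$ be open, and suppose that
$B\subseteq U$ is not closed in $U$. Then there is a filtered family
$\mathcal F$ of $\tau$-closed subsets of $U$ such that
\[
B\cap F\neq\varnothing\quad(F\in\mathcal F),\qquad
B\cap\bigcap\mathcal F=\varnothing.
\]
For every $F\in\mathcal F$, the set $B\cap F$ is not $\tau$-closed, and in
particular it is infinite.
\end{lemma}

\begin{proof}
The members of $\cC_\tau(U)$ that meet $B$ form a lower set whose preimage
under $\eta_U$ is $B$. This lower set cannot be Scott-closed, so it is not
closed under filtered intersections. This gives $\mathcal F$. If some
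$B\cap F$ were $\tau$-closed, then the sets $B\cap F\cap F'$
$(F'\in\mathcal F)$ would be a filtered family of nonempty $\tau$-closed sets
with empty intersection. That contradicts the compactness of $\tau$.
\end{proof}

\begin{corollary}\label{cor:coarser}
If $\tau$ is admissible for $X$, then every $\tau$-closed set is closed, and
every compact subset of $X$ is closed.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:escape} with $U=X$ to a set $B$ that is not closed. Its
last sentence shows that $B$ is not $\tau$-closed, which proves the first
assertion. The members of $\mathcal F$ are therefore closed, and their traces
on $B$ show that $B$ is not compact.
\end{proof}

The counterexamples of \cite{ZXbc,SXZ} mentioned in the introduction both
contain compact sets that are not closed. The escape lemma also applies where
this obstruction is absent.

\begin{corollary}\label{cor:aleph1}
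Some Hausdorff space of cardinality $\aleph_1$ has no bounded complete dcpo
model.
\end{corollary}

\begin{proof}
Let $B$ be the set of countable successor ordinals. Refine the order topology
of $X=\omega_1+1$ by declaring $U=B\cup\{\omega_1\}$ open. Then $B$ is not
closed in $U$. Every infinite subset of $B$ accumulates at a countable limit
ordinal, so every closed subset of $X$ contained in $U$ is finite. By
Lemma~\ref{lem:escape} and Corollary~\ref{cor:coarser}, $X$ has no admissible
topology.
\end{proof}

\section{Admissible topologies from atlases}\label{sec:atlas}

\begin{definition}
An \emph{atlas} on a set $X$ is a family $\mathcal K$ of subsets of $X$, each
with a compact Hausdorff topology of its own, such that $F\cap K'$ is closed
in $K'$ whenever $K,K'\in\mathcal K$ and $F$ is closed in $K$. A \emph{piece}
is a nonempty closed subspace of a member of $\mathcal K$.
\end{definition}

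The topology of a piece does not depend on the member in which it is taken.
When $X$ is a space, the pieces need not be subspaces of $X$.

\begin{proposition}\label{prop:atlas}
Let $X$ be a $T_1$ space with an atlas. Suppose that for every open $U$, a set
$B\subseteq U$ is closed in $U$ as soon as $B\cap F$ is closed in $F$ for all
pieces $F\subseteq U$. Then $X$ has a bounded complete dcpo model.
\end{proposition}

\begin{proof}
We may add all singletons to the atlas. Call a set $\tau$-closed if it is $X$,
is empty, or is a finite union of pieces. Such a set meets each piece in a
closed subset of that piece. Hence an intersection of $\tau$-closed sets, one
of which is a finite union of pieces, is empty or is again a finite union of
pieces. So $\tau$ is a $T_1$ topology, and it induces the given topology on
each piece. Every proper $\tau$-closed set is $\tau$-compact, and therefore
$\tau$ is compact.

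Let $U$ be open, let $\mathcal A\subseteq\cC_\tau(U)$ be Scott-closed, and put
$B=\eta_U^{-1}(\mathcal A)$. Take a piece $F\subseteq U$ and a point $p$ in
the closure of $B\cap F$ in $F$. Each closed neighbourhood $N$ of $p$ in $F$
contains some $b\in B$. Then $N\leq\{b\}$ in $\cC_\tau(U)$, so
$N\in\mathcal A$. As $F$ is compact Hausdorff, these neighbourhoods form a
filtered family with intersection $\{p\}$. Thus $\{p\}\in\mathcal A$, that
is, $p\in B$. By hypothesis $B$ is closed in $U$. So $\tau$ is admissible, and
Theorem~\ref{thm:main} applies.
\end{proof}

The compact subspaces of a Hausdorff space form an atlas, and open subspaces
of Hausdorff $k$-spaces are $k$-spaces. So Proposition~\ref{prop:atlas}
contains the theorem of Zhao and Xi on $k$-spaces. New classes arise from
atlases of sequences that need not converge in $X$.

\begin{corollary}\label{cor:seq}
Let $X$ be a $T_1$ space. For each $p\in X$, let $\cS_p$ be a family of
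countably infinite subsets of $X\setminus\{p\}$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $S\cap S'$ is finite whenever $S\in\cS_p$, $S'\in\cS_q$ and $p\neq q$;
\item every set $B$ with $p\in\overline B\setminus B$ contains a member of
$\cS_p$.
\end{enumerate}
Then $X$ has a bounded complete dcpo model.
\end{corollary}

\begin{proof}
For $S\in\cS_p$, topologize $S\cup\{p\}$ as a sequence converging to $p$. Its
closed subsets are the finite sets and the sets containing $p$. Two such
spaces with different limits have finite intersection, so we obtain an atlas.
If $B\subseteq U$ is not closed in the open set $U$, choose
$p\in(U\cap\overline B)\setminus B$ and $S\in\cS_p$ with $S\subseteq B$. The
piece $S\cup\{p\}$ lies in $U$, and its intersection with $B$ is the
nonclosed set $S$.
\end{proof}

Suppose that $|X|\leq\cont$ and that all countable subsets of $X$ are closed.
Then the sets $B$ in (ii) are uncountable, and Lemma~\ref{lem:split} supplies
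the families $\cS_p$. This recovers the model of the cocountable real line
in \cite{ZSX}.

Call a system $(\mathcal V_p)_{p\in X}$ \emph{separating} if each
$\mathcal V_p$ is a nonempty family of open neighbourhoods of $p$, and for
$p\neq q$ some member of $\mathcal V_p$ is disjoint from some member of
$\mathcal V_q$. These are the systems that define Hodel's Hausdorff
pseudocharacter \cite{Hodel}. A space is \emph{countably tight} if each point
of $\overline B$ is in the closure of a countable subset of $B$.

\begin{theorem}\label{thm:sep}
Let $X$ have a separating system $(\mathcal V_p)_{p\in X}$. Then $X$ has a
bounded complete dcpo model in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item every $\mathcal V_p$ is countable;
\item Martin's axiom holds, $X$ is countably tight, and
$|\mathcal V_p|<\cont$ for every $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cS_p$ consist of the countably infinite $S\subseteq X\setminus\{p\}$
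such that $S\setminus V$ is finite for all $V\in\mathcal V_p$. Condition (i)
of Corollary~\ref{cor:seq} holds because the system is separating.

Let $p\in\overline B\setminus B$. As $X$ is $T_1$, each neighbourhood of $p$
meets $B$ in an infinite set. In case (i), write
$\mathcal V_p=\{V_n:n<\omega\}$ and choose distinct points
$b_n\in B\cap V_0\cap\dots\cap V_n$. They form a member of $\cS_p$.

In case (ii) we may assume that $B$ is countable. We use Booth's lemma
\cite[Chapter~II]{Kunen}: under Martin's axiom, if fewer than $\cont$ subsets
of a countable set have all their finite intersections infinite, then some
infinite set is contained in each of them up to finitely many points. Applied
to $\{B\cap V:V\in\mathcal V_p\}$, it gives a member of $\cS_p$ inside $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
In a submetrizable space, let $\mathcal V_p$ consist of the open balls of
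radius $2^{-n}$ about $p$ in the coarser metric. In a Hausdorff space,
choosing disjoint neighbourhoods for each pair of points gives a separating
system with $|\mathcal V_p|\leq|X|$. Now apply Theorem~\ref{thm:sep}(i).
\end{proof}

\section{The Lindel\"of spaces $L_D$}\label{sec:LD}

Fix an uncountable set $D$, identify its points with the principal
ultrafilters, and write $K=K_D$. The sets
\[
\widehat A=\{u\in L_D:A\in u\}\qquad(A\subseteq D)
\]
form a clopen base of $L_D$. The set $\widehat A$ is the closure of $A$, and
$\widehat A\cap D=A$. Also, $\widehat A$ meets $K$ exactly when $A$ is
uncountable, since in that case $A$ and the cocountable sets generate a
proper filter. Two consequences will be used repeatedly: an uncountable
$A\subseteq D$ is not closed in $\widehat A$, and a closed subset of $L_D$
contained in $D$ is countable. Finally, $K$ is closed in $\beta D$, so it is
compact Hausdorff.

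\begin{proposition}\label{prop:LD}
The space $L_D$ is regular and Lindel\"of. It has an algebraic dcpo model
satisfying the Lawson condition.
\end{proposition}

\begin{proof}
Regularity is inherited from $\beta D$. Given an open cover, finitely many
members cover $K$. What they leave uncovered is a closed set contained in
$D$, and so is countable. Hence $L_D$ is Lindel\"of.

Let $Q$ consist of the singletons and the uncountable subsets of $D$, ordered
by reverse inclusion. The ideals of $Q$ form an algebraic dcpo, whose Scott
topology has the base $\{J:A\in J\}$, $A\in Q$. For $u\in L_D$, the set
$J_u=u\cap Q$ is an ideal. Every ideal $J$ is contained in one of these.
Indeed, if $\{d\}\in J$, then $J\subseteq J_d$. Otherwise $J$ is a filtered
family of uncountable sets, and together with the cocountable sets it extends
to an ultrafilter in $K$.

The sets $\widehat A$ with $A\in Q$ form a base of the $T_1$ space $L_D$. So
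the ideals $J_u$ are pairwise incomparable, they are the maximal ideals, and
$u\mapsto J_u$ is a homeomorphism onto the maximal point space. The maximal
ideals above an ideal $J$ correspond to the closed set
$\bigcap_{A\in J}\widehat A$.
\end{proof}

The next lemma is the key step. It shows that an admissible topology must
reach $K$ from countable sets, although those sets are closed in $L_D$.

\begin{lemma}\label{lem:reach}
Let $\tau$ be admissible for $L_D$. Every uncountable $B\subseteq D$ has a
countable subset $T$ such that $\cl_\tau T\subseteq\widehat B$ and
$K\cap\cl_\tau T\neq\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $B$ has no such subset. Apply Lemma~\ref{lem:escape} to
$B\subseteq\widehat B$. It gives a $\tau$-closed $F\subseteq\widehat B$ such
that $A=B\cap F=D\cap F$ is not $\tau$-closed.

Let $T\subseteq A$ be countable. Then
$\cl_\tau T\subseteq F\subseteq\widehat B$, so by our assumption $\cl_\tau T$
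misses $K$. Hence $\cl_\tau T\subseteq A$. By Corollary~\ref{cor:coarser},
$\cl_\tau T$ is closed in $L_D$, and therefore it is countable. Since $A$ is
not $\tau$-closed, it follows that $A$ is uncountable. We can thus choose
recursively
\[
e_\alpha\in A\setminus\cl_\tau E_\alpha\quad(\alpha<\omega_1),
\qquad\text{where }E_\alpha=\{e_\beta:\beta<\alpha\}.
\]
The set $E=\{e_\alpha:\alpha<\omega_1\}$ is uncountable, and
\begin{equation}\label{eq:left}
\cl_\tau E_\alpha\subseteq D,\qquad E\cap\cl_\tau E_\alpha=E_\alpha
\qquad(\alpha<\omega_1).
\tag{6.1}
\end{equation}

Now apply Lemma~\ref{lem:escape} to $E\subseteq\widehat E$. We obtain a
filtered family $\mathcal G$ of $\tau$-closed subsets of $\widehat E$, each
meeting $E$, with $E\cap\bigcap\mathcal G=\varnothing$. For $G\in\mathcal G$
we have $G\cap D\subseteq E$. So \eqref{eq:left} shows that
\[
G\cap E_\alpha=G\cap\cl_\tau E_\alpha
\]
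is $\tau$-closed. For fixed $\alpha$, these sets form a filtered family with
empty intersection. By compactness of $\tau$, one of them is empty.

Start with $\alpha_0=0$ and any $G_0\in\mathcal G$. Given $\alpha_n$ and
$G_n$, choose $\alpha_{n+1}>\alpha_n$ such that $G_n$ meets
$E_{\alpha_{n+1}}$. Then choose $G_{n+1}\in\mathcal G$ with
$G_{n+1}\subseteq G_n$ and $G_{n+1}\cap E_{\alpha_{n+1}}=\varnothing$. Put
$\delta=\sup_n\alpha_n<\omega_1$. The sets $G_n\cap E_\delta$ are nonempty,
$\tau$-closed and decreasing. Their intersection is empty, because
$E_\delta=\bigcup_nE_{\alpha_n}$ and $G_n$ misses $E_{\alpha_n}$. This
contradicts the compactness of $\tau$.
\end{proof}

\begin{lemma}\label{lem:guess}
Let $w$ assign a point $w(T)\in K$ to each countable $T\subseteq D$. Suppose
that every uncountable $B\subseteq D$ has a countable subset $T$ with
$B\in w(T)$. Then $|D|\leq\cont$, and the range of $w$ is a dense subset of
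$K$ of cardinality at most $\cont$.
\end{lemma}

\begin{proof}
Suppose that $|D|\geq\cont^+$. Let $\mathbb T$ be the set of all functions
$s:\alpha+1\to\cont^+$ with $\alpha<\omega_1$. Since
$(\cont^+)^{\aleph_0}=\cont^+$, we may regard $\mathbb T$ as a subset of $D$.

We define $f:\omega_1\to\cont^+$ by recursion. Given $f\res\alpha$, put
\[
\begin{aligned}
B_\alpha&=\{f\res(\beta+1):\beta<\alpha\},\\
M_{\alpha,\xi}&=\{s\in\mathbb T:\alpha\in\operatorname{dom}s,\
s\res\alpha=f\res\alpha,\ s(\alpha)=\xi\}\qquad(\xi<\cont^+).
\end{aligned}
\]
The sets $M_{\alpha,\xi}$ are pairwise disjoint, so an ultrafilter contains
at most one of them. The countable set $B_\alpha$ has at most $\cont$
subsets. We can therefore choose $f(\alpha)$ so that
\[
M_{\alpha,f(\alpha)}\notin w(T)\qquad\text{for all }T\subseteq B_\alpha.
\]

The set $B=\{f\res(\alpha+1):\alpha<\omega_1\}$ is uncountable. Any countable
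$T\subseteq B$ lies in some $B_\alpha$, and
$B\subseteq B_\alpha\cup M_{\alpha,f(\alpha)}$. The ultrafilter $w(T)$
contains neither the countable set $B_\alpha$ nor $M_{\alpha,f(\alpha)}$.
Hence $B\notin w(T)$ for every countable $T\subseteq B$, contrary to the
hypothesis.

So $|D|\leq\cont$, and $D$ has at most $\cont$ countable subsets. The
hypothesis on $w$ implies that its range meets every nonempty basic open
subset $\widehat B\cap K$ of $K$.
\end{proof}

\begin{proposition}\label{prop:dense}
If $K$ has a dense subset of cardinality at most $\cont$, then $|D|\leq\cont$
and $L_D$ has a bounded complete dcpo model.
\end{proposition}

\begin{proof}
Let $\{u_\xi:\xi<\cont\}$ be dense in $K$, repetitions being allowed. A
partition of $D$ into $|D|$ uncountable sets gives $|D|$ disjoint nonempty
open subsets of $K$. Hence $|D|\leq\cont$.

Take the families $\cS_\xi$ of Lemma~\ref{lem:split}. Let $\mathcal K$
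consist of the space $K$ and of all sets $S\cup\{u_\xi\}$ with $S\in\cS_\xi$,
each topologized as a sequence converging to $u_\xi$. Each sequence meets $K$
in one point, and sequences with different limits have finite intersection.
As in Corollary~\ref{cor:seq}, $\mathcal K$ is an atlas.

We verify the hypothesis of Proposition~\ref{prop:atlas}. Let $U$ be open,
let $B\subseteq U$ meet every piece $F\subseteq U$ in a closed subset of $F$,
and let $u\in U\cap\overline B$. If $u\in D$, then $u$ is isolated and so
belongs to $B$. Suppose that $u\in K$. Choose $A\in u$ with
$\widehat A\subseteq U$. Then $F=\widehat A\cap K$ is a piece contained in
$U$, so it is enough to prove that $u\in\overline{B\cap F}$.

This is clear if $u\in\overline{B\cap K}$. Otherwise
$u\in\overline{B\cap D}$, and so $A'=A\cap B$ belongs to $u$. In particular
$A'$ is uncountable. Given $u_\xi\in\widehat{A'}$, choose $S\in\cS_\xi$ with
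$S\subseteq A'$. The piece $S\cup\{u_\xi\}$ lies in $U$, and $S\subseteq B$.
Hence $u_\xi\in B\cap F$. These points $u_\xi$ are dense in
$\widehat{A'}\cap K$, which contains $u$. Thus $u\in\overline{B\cap F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lindelof}]
The first sentence is Proposition~\ref{prop:LD}. Suppose that $L_D$ has a
bounded complete dcpo model. By Theorem~\ref{thm:main} it has an admissible
topology $\tau$. For countable $T\subseteq D$, choose $w(T)\in K\cap\cl_\tau T$
if this set is nonempty, and choose any point of $K$ otherwise. By
Lemma~\ref{lem:reach}, $w$ satisfies the hypothesis of Lemma~\ref{lem:guess}.
So $|D|\leq\cont$, which proves (i), and $K$ has a dense subset of
cardinality at most $\cont$. The converse is Proposition~\ref{prop:dense}.

For (ii), let $|D|=\cont$. If $2^{\aleph_1}=\cont$, then $D$ has
$\cont^{\aleph_1}=\cont$ subsets $A$ of cardinality $\aleph_1$. Choosing a
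point of $\widehat A\cap K$ for each of them gives a dense subset of $K$.

Conversely, identify $D$ with the tree of all binary sequences of countable
ordinal length, which has cardinality $\cont$. Its $2^{\aleph_1}$ branches of
length $\omega_1$ are uncountable sets with pairwise countable intersections.
They give $2^{\aleph_1}$ disjoint nonempty open subsets of $K$. So a dense
subset of cardinality at most $\cont$ forces $2^{\aleph_1}=\cont$.
\end{proof}

\begin{rem}
Bennett and Lutzer \cite{BL} gave a space with a continuous dcpo model but no
model that is both continuous and bounded complete. Their example is a Moore
space, hence a $k$-space, so it does have a bounded complete dcpo model. For
$|D|>\cont$, the space $L_D$ has an algebraic model and no bounded complete
dcpo model of any kind.
\end{rem}

\section{Independence at cardinality $\aleph_1$}\label{sec:small}

Countably compact spaces meet a different obstruction. The tree argument in
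the next proof is that of the \v Cech--Posp\'\i\v sil theorem.

\begin{theorem}\label{thm:cc}
Let $X$ be an infinite countably compact Hausdorff space with no nontrivial
convergent sequences. If $X$ has a bounded complete dcpo model, then
$|X|\geq2^{\aleph_1}$.
\end{theorem}

\begin{proof}
First, every countably infinite $A\subseteq X$ has infinitely many
accumulation points. It has at least one, say $p$. If it had only finitely
many, we could choose an open neighbourhood $V$ of $p$ whose closure misses
the others. Then $A\cap V$ would be infinite with $p$ as its only
accumulation point, and by countable compactness it would converge to $p$.

Let $\tau$ be admissible, and recall that $\tau$-closed sets are closed. Let
$C$ be an infinite $\tau$-closed set. It contains two distinct accumulation
points $p_0,p_1$ of itself. Separate them by disjoint open sets $U_0,U_1$.
The set $(C\cap U_i)\setminus\{p_i\}$ is not closed in $U_i$, so
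Lemma~\ref{lem:escape} gives a $\tau$-closed $F_i\subseteq U_i$ with
$C\cap F_i$ infinite. Thus $C$ contains two disjoint infinite $\tau$-closed
sets.

Next, a decreasing sequence $(C_n)_{n<\omega}$ of infinite $\tau$-closed sets
has infinite intersection. Indeed, if we choose distinct points $x_n\in C_n$,
then all accumulation points of $\{x_n:n<\omega\}$ lie in $\bigcap_nC_n$.

We can therefore assign an infinite $\tau$-closed set $C_s$ to each binary
sequence $s$ of countable ordinal length. Start with $X$, split into two
disjoint subsets at successor steps, and intersect at limit steps. By
compactness of $\tau$, the set $\bigcap_{\alpha<\omega_1}C_{f\res\alpha}$ is
nonempty for each $f:\omega_1\to2$. These $2^{\aleph_1}$ sets are pairwise
disjoint.
\end{proof}

\begin{corollary}\label{cor:indep}
The statement ``every hereditarily separable Tychonoff space of cardinality
at most $\aleph_1$ has a bounded complete dcpo model'' is true under Martin's
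axiom with $\cont>\aleph_1$, and false under the continuum hypothesis.
\end{corollary}

\begin{proof}
Such a space is countably tight and has a separating system with
$|\mathcal V_p|\leq\aleph_1$. So the first assertion follows from
Theorem~\ref{thm:sep}(ii).

Under the continuum hypothesis, Hajnal and Juh\'asz \cite{HJ} constructed an
infinite, hereditarily separable, countably compact subgroup of
$\{0,1\}^{\omega_1}$ with no nontrivial convergent sequences. Start with a
countably infinite subset of it. In each of $\omega_1$ steps, add an
accumulation point for every countably infinite subset of the set obtained so
far. The result is a countably compact subspace of cardinality at most
$\cont=\aleph_1<2^{\aleph_1}$. By Theorem~\ref{thm:cc}, it has no bounded
complete dcpo model.
\end{proof}

\section{Models satisfying the Lawson condition}\label{sec:lawson}

Bounded complete dcpos satisfy the Lawson condition: each $C_a$ is closed by
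Theorem~\ref{thm:nec} and Corollary~\ref{cor:coarser}. If only this weaker
condition is required, the auxiliary topology disappears from the criterion.
For an open set $U$ and $p\in U$, let $\cC(U,p)$ be the dcpo of closed subsets
$C$ of $X$ with $p\in C\subseteq U$, ordered by reverse inclusion.

\begin{theorem}\label{thm:lawson}
A $T_1$ space $X$ has a dcpo model satisfying the Lawson condition if and
only if, for every open $U$ and every $p\in U$, the map $x\mapsto\{x,p\}$ from
$U$ to $\Sigma\,\cC(U,p)$ is continuous at $p$.
\end{theorem}

\begin{proof}
Let $X=\Max(P)$, where $P$ satisfies the Lawson condition, and write
$U=O\cap X$ with $O$ Scott-open. The map $a\mapsto C_a\cup\{p\}$ from $O$ to
$\cC(U,p)$ preserves directed suprema, and it sends $x\in U$ to $\{x,p\}$.
Lemma~\ref{lem:cont} gives the required continuity.

Conversely, let $P$ consist of the triples $(p,C,\Lambda)$ with $C$ closed in
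$X$, $p\in C$ and $\Lambda\subseteq\cN(C)$. Put $m_p=(p,\{p\},\cN(\{p\}))$.
Declare $(p,C,\Lambda)\leq(q,C',\Lambda')$ when $C'\subseteq C$,
$\Lambda\subseteq\Lambda'$, and either $p=q$ or $(q,C',\Lambda')=m_q$. Only
$m_q$ itself lies above $m_q$, and it follows that $\leq$ is a partial order.
We have $(p,C,\Lambda)\leq m_q$ exactly when $q\in C$. So the $m_q$ are the
maximal elements.

A directed set that contains some $m_q$ has it as greatest element. In any
other directed set all triples have the same first coordinate $p$. The
supremum of a directed family $(p,C_i,\Lambda_i)$ is
$(p,\bigcap_iC_i,\bigcup_i\Lambda_i)$. Hence $P$ is a dcpo. For open $U$, the
set $\{(p,C,\Lambda):U\in\Lambda\}$ is Scott-open, and it contains $m_q$
exactly when $q\in U$.

Now let $O$ be Scott-open with $m_p\in O$. As in Theorem~\ref{thm:suff},
$(p,\{p\},\Lambda)\in O$ for some finite nonempty $\Lambda$. Put
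$U=\bigcap\Lambda$. The map $C\mapsto(p,C,\Lambda)$ from $\cC(U,p)$ to $P$
preserves directed suprema. By hypothesis, $(p,\{x,p\},\Lambda)\in O$ for all
$x$ in some neighbourhood of $p$, and then $m_x\in O$ for these $x$. Thus $P$
is a model of $X$. The maximal elements above $(p,C,\Lambda)$ correspond to
the closed set $C$, so the Lawson condition holds.
\end{proof}

\begin{corollary}
Every regular space has a dcpo model satisfying the Lawson condition.
\end{corollary}

\begin{proof}
The closed neighbourhoods of $p$ contained in $U$ form a directed subset of
$\cC(U,p)$ with supremum $\{p\}$. A Scott-open set containing $\{p\}$
therefore contains one of them, say $N$. It then contains $\{x,p\}$ for every
$x\in N$.
\end{proof}

\begin{rem}
For regular spaces, then, the whole obstruction to bounded completeness lies
in the compactness of $\tau$. We do not know whether every $\sigma$-compact
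regular space has a bounded complete dcpo model, or whether ZFC alone yields
a regular counterexample of cardinality at most $\cont$.
\end{rem}

\end{document}
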